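\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[mathcal]{eucal}
\usepackage{hyperref}

\def\on{\operatorname}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Catex}{\mathrm{Cat}^{\mathrm{ex}}}
\newcommand{\Adj}{\mathrm{Adj}}
\newcommand{\Mnd}{\mathrm{Mnd}}
\newcommand{\Glue}{\mathrm{Glue}}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\fib}{fib}
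\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Spherical adjunctions with a given monad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By work of Christ, sharpened by Okitani, a monadic adjunction of stable $\infty$-categories is spherical if and only if its twist functor is an equivalence. We extend this characterization to all adjunctions and classify the spherical adjunctions with a given monad $M$. Up to retracts, they are exactly the base changes of the monadic adjunction along exact functors to the singularity $\infty$-category of $M$, the quotient of all $M$-modules by the free ones. The proof rests on a new 2/4 property: an adjunction is spherical as soon as one of its two twist functors is fully faithful and the other is essentially surjective. We also show that monadicity cannot be weakened to conservativity in the theorem of Christ and Okitani.
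\end{abstract}

\tableofcontents

\section*{Introduction}

The spherical objects of Seidel and Thomas \cite{ST01} are algebraic counterparts of Lagrangian spheres, and the spherical functors of Anno and Logvinenko \cite{AL17} are their relative version. We work with stable $\infty$-categories and use the terminology of \cite{DKSS21,Chr23}. An adjunction $F:\cD\leftrightarrow\cC:G$ gives rise to
\begin{itemize}
\item the twist functor $T_\cD=\cof(\id_\cD\xrightarrow{u}GF)$ and
\item the cotwist functor $T_\cC=\fib(FG\xrightarrow{cu}\id_\cC)$,
\end{itemize}
and it is called \textit{spherical} if both are equivalences. Such adjunctions model perverse schobers on a disc with one singular point \cite{KS14}.

The twist functor depends only on the monad $M=GF$, so one may ask how much $M$ knows about sphericalness. Christ \cite[Theorem 4.1]{Chr23}, building on Segal \cite{Seg18}, proved that the monadic adjunction $\cD\leftrightarrow\LMod_M(\cD)$ is spherical if and only if $T_\cD$ is an equivalence and $T_\cD u\simeq uT_\cD$. Okitani \cite[Appendix A]{Oki26} showed that the second condition always holds. Beyond the monadic case there are the criteria of \cite{AL17}, \cite{Mea21}, \cite{HM20} and \cite[Theorem 2.15, Proposition 4.5]{Chr23}. There is also a result of Zhang \cite[Corollary 3.3]{Zha26} on conservative functors. All of these involve a third adjoint functor.

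In this paper we treat arbitrary adjunctions. We assume no monadicity, no further adjoints and no infinite limits or colimits. Let $K:\cC\to\LMod_M(\cD)$ be the comparison functor. Let $Q$ be the Verdier quotient of $\cC$ by the thick closure of the image of $F$. Let $\cS_M$ be the Verdier quotient of $\LMod_M(\cD)$ by the thick closure of the free modules; we call it the \textit{singularity $\infty$-category} of $M$. There is a commutative square
\begin{equation}\label{eq:square}
\begin{tikzcd}
\cC\arrow[r,"K"]\arrow[d]&\LMod_M(\cD)\arrow[d]\\
Q\arrow[r]&\cS_M
\end{tikzcd}
\end{equation}
and hence a functor $J:\cC\to\LMod_M(\cD)\times_{\cS_M}Q$. Our first result says that, once $T_\cD$ is invertible, sphericalness means that this square is a pullback up to retracts.

\begin{introthm}[Theorem \ref{thm:criterion}]\label{thm1}
For any adjunction $F:\cD\leftrightarrow\cC:G$ of stable $\infty$-categories, the following are equivalent.
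\begin{enumerate}
\item The adjunction is spherical.
\item $T_\cD$ is an equivalence, and $K$ is fully faithful on morphisms with target in the image of $F$.
\item $T_\cD$ is an equivalence, and $J$ is fully faithful.
\end{enumerate}
In this case $J$ has dense image. If moreover $\cC$ is idempotent complete, then \eqref{eq:square} is a pullback.
\end{introthm}

The theorem of Christ and Okitani is the case in which $K$ is an equivalence. The square \eqref{eq:square} is analogous to the gluing of sheaves from the formal neighborhood of a divisor and the complement of the divisor \cite{BL95}, with $\cS_M$ in the role of the punctured formal neighborhood; compare \cite{Efi17}.

The bottom row of \eqref{eq:square} can be prescribed freely, which leads to a classification. We call an adjunction \textit{saturated} if $K$ maps the thick closure of the image of $F$ onto the thick closure of the free modules. This is automatic if $\cC$ is idempotent complete.

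\begin{introthm}[Theorem \ref{thm:classification}]\label{thm2}
Let $M$ be an exact monad on $\cD$ whose twist functor is an equivalence. The assignment
\[(\cE\to\cS_M)\ \longmapsto\ \big(\cD\leftrightarrow\LMod_M(\cD)\times_{\cS_M}\cE\big)\]
is an equivalence from the $\infty$-category of stable $\infty$-categories over $\cS_M$ to the $\infty$-category of saturated spherical adjunctions with monad $M$.
\end{introthm}

The monadic adjunction corresponds to the terminal object $\cE=\cS_M$. The initial object $\cE=0$ corresponds, up to retracts, to the stable Kleisli adjunction of \cite{Chr23}. We prove the theorem with $\cD$ and $M$ varying. In Corollary \ref{cor:K0} we remove the saturation hypothesis; the only additional datum is a subgroup of a Grothendieck group.

Theorem \ref{thm2} completes a line of results on recovering a spherical adjunction from $\cD$. Christ \cite[Section 4.1]{Chr23} showed that the map $T_\cD[-1]\to\id_\cD$ does not determine the monad. Gammage, Hilburn and Mazel-Gee \cite{GHM22} identified the coherence data which do determine it. Okitani \cite{Oki26} described monads with invertible twist as a quotient of the $2$-category of spherical adjunctions. Theorem \ref{thm2} determines what is lost in passing from the adjunction to the monad.

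Both theorems rely on the following statement, which does not mention monads.

\begin{introthm}[Theorem \ref{thm:24}]\label{thm3}
An adjunction of stable $\infty$-categories is spherical if and only if one of the functors $T_\cD$, $T_\cC$ is fully faithful and the other is essentially surjective.
\end{introthm}

No other two of the four conditions suffice. In Section \ref{sec:conservative} we ask whether an adjunction with invertible twist and conservative $G$ must be spherical. This holds if $G$ has a right adjoint, which is essentially Zhang's result, and also if $\cC$ has and $G$ preserves sequential colimits. It fails in general, already for the perfect complexes over a four-dimensional algebra.

\section{Preliminaries}

We choose a universe in which all stable $\infty$-categories under consideration are small, and write $\Catex$ for the $\infty$-category of stable $\infty$-categories and exact functors. Monads are assumed to be exact. Mapping spectra are denoted by $\hom$ and mapping spaces by $\Map$.

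Stable subcategories are full and closed under equivalences. A stable subcategory is \textit{thick} if it is closed under retracts, and \textit{dense} if every object is a retract of one of its objects. The thick closure of a stable subcategory consists of the retracts of its objects. The material of this section is standard, and we include proofs of the forms that we need.

\subsection{Adjunctions and their twist functors}

Let $F:\cD\leftrightarrow\cC:G$ be an adjunction of stable $\infty$-categories. We name the maps in the two defining cofiber sequences as follows:
\[\id_\cD\xrightarrow{u}GF\xrightarrow{p}T_\cD\,,\qquad T_\cC\xrightarrow{i}FG\xrightarrow{cu}\id_\cC\,.\]
The opposite adjunction $G^{op}\dashv F^{op}$ has twist functor $T_\cC^{op}$ and cotwist functor $T_\cD^{op}$.

\begin{lemma}\label{lem:split}
For $y\in\cC$, the composite $p_{Gy}\circ G(i_y):GT_\cC y\to T_\cD Gy$ is an equivalence. The functor $G$ sends the map $y\to\cof(cu_y)$ to zero.
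\end{lemma}

\begin{proof}
We have $G(cu_y)\circ u_{Gy}\simeq\id$. Hence $G(cu_y)$ is a split epimorphism, and $u_{Gy}$ and $G(i_y)$ exhibit $GFGy$ as $Gy\oplus GT_\cC y$. Both claims follow.
\end{proof}

\begin{definition}
Let $\Adj\subset\Fun(\Delta^1,\Catex)$ be the following subcategory.
\begin{itemize}
\item Its objects are the functors $X=(G:\cC\to\cD)$ admitting a left adjoint $F$.
\item A morphism $X\to X'$ is a commutative square, given by $P:\cC\to\cC'$, $R:\cD\to\cD'$ and $RG\simeq G'P$, whose mate $F'R\to PF$ is an equivalence.
\end{itemize}
We say that the morphism lies \textit{over $\cD$} if $R=\id_\cD$.
\end{definition}

A morphism over $\cD$ identifies $G'F'$ with $GF$ compatibly with the units. It therefore identifies the two twist functors on $\cD$.

\subsection{Monadic adjunctions}

We use the following facts from \cite[Section 4.7.3]{HA}. For a monad $M$ on $\cD$, the forgetful functor $U:\LMod_M(\cD)\to\cD$ is a conservative object of $\Adj$, with left adjoint the free module functor. Objects equivalent to one of this form are called monadic, and they span a full subcategory $\Mnd\subset\Adj$. Lifts of a functor $\cC\to\cD$ along $U$ correspond to $M$-module structures on that functor in $\Fun(\cC,\cD)$. Every $X=(G:\cC\to\cD)$ in $\Adj$ has a monad $M=GF$, and the comparison functor is a morphism over $\cD$
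\[K:X\longrightarrow\Mon(X):=(U:\LMod_M(\cD)\to\cD)\,.\]
The next lemma is a form of the adjunction between structure and semantics, see \cite{Str72,Hei17}.

\begin{lemma}\label{lem:reflection}
Let $P:X\to X'$ be a morphism over $\cD$ and let $Y$ be monadic. Then the map $\Map_\Adj(X',Y)\to\Map_\Adj(X,Y)$ is an equivalence. In particular, $\Mon$ is left adjoint to the inclusion $\Mnd\subset\Adj$, with unit $K$.
\end{lemma}

\begin{proof}
Write $Y=(\LMod_N(\cB)\to\cB)$ and fix an exact functor $R:\cD\to\cB$. The space of commutative squares $X\to Y$ with component $R$ is the space of $N$-module structures on $RG\in\Fun(\cC,\cB)$. Here the lift is automatically exact, because the forgetful functor is exact and conservative. The same description holds for $X'$.

For functors $R_1,R_2:\cD\to\cB$, precomposition with $P$ induces the equivalence
\[\Map(R_1G',R_2G')\simeq\Map(R_1,R_2G'F')\simeq\Map(R_1,R_2GF)\simeq\Map(R_1G,R_2G)\,.\]
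Thus precomposition with $P$ is an equivalence between the full subcategories of $\Fun(\cC',\cB)$ and $\Fun(\cC,\cB)$ spanned by the functors $R_1G'$ and $R_1G$, respectively. These subcategories are closed under the action of $\Fun(\cB,\cB)$, and the equivalence is compatible with this action. It therefore identifies the $N$-module structures on $RG'$ with those on $RG$.

Finally, the mate $F'\to PF$ is an equivalence. So a square $X'\to Y$ has invertible mate if and only if its composite with $X\to X'$ does.
\end{proof}

\subsection{Verdier quotients}

Let $\cP\subset\cC$ be a thick subcategory. By \cite[Theorem I.3.3]{NS18}, there is an essentially surjective exact functor $q:\cC\to\cC/\cP$ which is universal among exact functors vanishing on $\cP$. On homotopy categories it is the usual Verdier quotient. In particular:
\begin{itemize}
\item the kernel of $q$ is $\cP$;
\item every morphism $qy\to qz$ is a fraction $q(s)^{-1}q(f)$ with $f:y\to w$, $s:z\to w$ and $\fib(s)\in\cP$;
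\item $q(f)\simeq0$ if and only if $f$ factors through an object of $\cP$.
\end{itemize}

\begin{definition}
For $X=(G:\cC\to\cD)$ in $\Adj$, let $\cP_X\subset\cC$ be the thick closure of the image of $F$. We put $Q(X)=\cC/\cP_X$, with quotient functor $q_X$. If $X$ is the monadic adjunction of $M$, we write $\cS_M=Q(X)$.
\end{definition}

For $\cE\in\Catex$, let $\iota(\cE)=(\cE\to0)\in\Adj$. A morphism $X\to\iota(\cE)$ is an exact functor $\cC\to\cE$ which vanishes on the image of $F$. Hence $Q:\Adj\to\Catex$ is left adjoint to $\iota$.

Morphisms in $Q(X)$ can be computed by a sequential colimit, as in Seidel's localization along a natural transformation \cite{Sei08}.

\begin{definition}
A \textit{ghost sequence} for $z\in\cC$ is a sequence $z=z_0\to z_1\to\cdots$ in which every map has fiber in $\cP_X$ and is sent to zero by $G$.
\end{definition}

Every object has a ghost sequence: by Lemma \ref{lem:split}, we may take $z_{n+1}=\cof(cu_{z_n})$. Morphisms in $\Adj$ preserve ghost sequences.

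\begin{lemma}\label{lem:ghost}
For every ghost sequence for $z$ and every $y\in\cC$, the functor $q_X$ induces an equivalence
\[\colim_n\,\hom_\cC(y,z_n)\simeq\hom_{Q(X)}(q_Xy,q_Xz)\,.\]
\end{lemma}

\begin{proof}
The objects $c$ with $\colim_n\hom(c,z_n)\simeq0$ form a thick subcategory. It contains every $Fx$, since $\hom(Fx,z_n)\simeq\hom(x,Gz_n)$. So every map to some $z_n$ from an object of $\cP_X$ becomes zero further along the sequence.

As we may shift $y$, it suffices to prove bijectivity on $\pi_0$. A map $y\to z_n$ which vanishes in $Q(X)$ factors through an object of $\cP_X$. It therefore vanishes in the colimit, which proves injectivity. Now consider a fraction given by $f:y\to w$ and $s:z\to w$. The composite $\fib(s)\to z\to z_n$ is zero for large $n$, so $z\to z_n$ factors as $r\circ s$. Then $r\circ f:y\to z_n$ represents the fraction.
\end{proof}

The functor $K$ induces an equivalence $\hom(c,y)\simeq\hom(Kc,Ky)$ for all $c\in\cP_X$ and $y\in\cC$, because for $c=Fx$ both sides are $\hom(x,Gy)$. Thus $K$ restricts to a fully faithful functor $\cP_X\to\cP_{\Mon(X)}$, whose image is dense.

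\begin{definition}
We call $X$ \textit{saturated} if $K:\cP_X\to\cP_{\Mon(X)}$ is an equivalence.
\end{definition}

If $\cC$ is idempotent complete, then so is $\cP_X$. Its image under $K$ is then closed under retracts, and $X$ is saturated.

\section{Spherical adjunctions}

Throughout this section we fix an adjunction $F:\cD\leftrightarrow\cC:G$ of stable $\infty$-categories.

\subsection{An obstruction to sphericalness}

\begin{definition}
For $y\in\cC$ and $x\in\cD$, let
\[\alpha:\hom_\cC(y,Fx)\longrightarrow\hom_\cD(Gy,T_\cD x)\,,\qquad f\mapsto p_x\circ G(f)\,,\]
and let $\Phi(y,x)$ be the fiber of $\alpha$. This defines a functor $\Phi:\cC^{op}\times\cD\to\on{Sp}$ which is exact in each variable.
\end{definition}

The vanishing of $\Phi$ is a version, free of further adjoints, of the condition in \cite{AL17} that the twist identifies the adjoints. When those adjoints exist, a related obstruction functor is studied in \cite{HM20}. The next proof uses the $\infty$-category which carries the $4$-periodic semiorthogonal decompositions of \cite{HLS16,DKSS21}.

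\begin{lemma}\label{lem:ff}
\begin{enumerate}
\item $T_\cD$ is fully faithful if and only if $\Phi(Fx',x)\simeq0$ for all $x,x'\in\cD$.
\item $T_\cC$ is fully faithful if and only if $\Phi(y,Gy')\simeq0$ for all $y,y'\in\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cV$ be the stable $\infty$-category of triples $(x,y,f:x\to Gy)$ with $x\in\cD$ and $y\in\cC$. Its mapping spectra are
\[\hom\big((x,y,f),(x',y',f')\big)\simeq\hom(x,x')\times_{\hom(x,Gy')}\hom(y,y')\,.\]
Consider the functors
\[a(y)=(Gy,y,\id)\,,\qquad b(x)=(x,0,0)\,,\qquad d(x)=(x,Fx,u_x)\,.\]
The formula shows that $d$ is fully faithful and that
\begin{equation}\label{eq:phi}
\hom_\cV(a(y),d(x))\simeq\hom(Gy,x)\times_{\hom(Gy,GFx)}\hom(y,Fx)\simeq\Phi(y,x)\,.
\end{equation}
It also shows that $r(x,y,f)=\fib(f)$ is right adjoint to $b$. For $v=(x,y,f)$, the counit $br(v)\to v$ has cofiber $a(y)$. Hence, for every $w\in\cV$, the map
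\[\hom(v,w)\longrightarrow\hom(rv,rw)\simeq\hom(brv,w)\]
has fiber $\hom(a(y),w)$. We take $v=d(x')$ and $w=d(x)$ and use $rd\simeq T_\cD[-1]$. We find that $\hom(x',x)\to\hom(T_\cD x',T_\cD x)$ has fiber $\Phi(Fx',x)$. This proves 1.

By adjunction, $\cV$ is also the $\infty$-category of triples $(x,y,Fx\to y)$. Passing to the opposite adjunction therefore replaces $\cV$ by $\cV^{op}$ and exchanges $a$ and $d$. By \eqref{eq:phi}, it exchanges the two variables of $\Phi$. So 2 is statement 1 for the opposite adjunction.
\end{proof}

\subsection{A 2/4 property for the twist functors}

\begin{theorem}\label{thm:24}
Consider the following four conditions.
\begin{enumerate}
\item $T_\cD$ is fully faithful.
\item $T_\cD$ is essentially surjective.
\item $T_\cC$ is fully faithful.
\item $T_\cC$ is essentially surjective.
\end{enumerate}
If 1 and 4 hold, or if 2 and 3 hold, then the adjunction is spherical and $\Phi\simeq0$. In particular, any three of the conditions imply the fourth.
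\end{theorem}

\begin{proof}
The two cases are exchanged by passing to the opposite adjunction, so we assume 1 and 4. We first show that $\alpha$ is bijective on $\pi_0$ for all $x$ and $y$. All equations below are in the homotopy categories.

For surjectivity, use 4 to write $y=T_\cC y'$. By Lemma \ref{lem:split}, the map $i:y\to FGy'$ has the property that $\alpha(i):Gy\to T_\cD Gy'$ is an equivalence. Let $g:Gy\to T_\cD x$ be any map. By 1, there is $h:Gy'\to x$ with $g=T_\cD(h)\circ\alpha(i)$. By naturality of $p$,
\[\alpha(F(h)\circ i)=p_x\circ GF(h)\circ G(i)=T_\cD(h)\circ\alpha(i)=g\,.\]

For injectivity, let $f:y\to Fx$ satisfy $p_x\circ G(f)=0$, and let $j:Fx\to w$ be the cofiber of $f$. Then $p_x=g\circ G(j)$ for some $g:Gw\to T_\cD x$. By the surjectivity just proved, $g=\alpha(r)$ for some $r:w\to Fx$. Hence
\[\alpha(r\circ j)=g\circ G(j)=p_x=\alpha(\id_{Fx})\,.\]
By 1 and Lemma \ref{lem:ff}, the map $\alpha$ is injective on $\pi_0\hom(Fx,Fx)$. Thus $r\circ j=\id$, and $f=r\circ j\circ f=0$.

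Applying this to all shifts of $y$, we obtain $\Phi\simeq0$. Condition 3 now follows from Lemma \ref{lem:ff}.

It remains to prove 2. By 1, the essential image of $T_\cD$ is a stable subcategory of $\cD$. It contains $Gy$ for every $y$, since $y\simeq T_\cC y'$ implies $Gy\simeq T_\cD Gy'$. It therefore contains $x\simeq\fib(GFx\to T_\cD x)$ for every $x\in\cD$.
\end{proof}

\begin{corollary}\label{cor:phi}
The adjunction is spherical if and only if $T_\cD$ is essentially surjective and $\Phi\simeq0$.
\end{corollary}

\begin{proof}
Necessity is part of Theorem \ref{thm:24}. Conversely, $\Phi\simeq0$ implies condition 3 by Lemma \ref{lem:ff}, so conditions 2 and 3 hold.
\end{proof}

None of the remaining four pairs of conditions implies sphericalness. For the pair 1, 2 this is shown by Example \ref{ex:counter}, and for the pair 3, 4 by its opposite. The other two pairs are ruled out by truncating the adjunction between filtered and graded objects, whose untruncated form is the universal spherical adjunction of \cite{GHM22,AG26}.

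\begin{example}
Let $\cE$ be a nonzero stable $\infty$-category and let $I$ be one of the posets $\mathbb{Z}_{\geq0}$, $\mathbb{Z}_{\leq0}$. Put $\cD=\Fun(I,\cE)$ and $\cC=\prod_I\cE$, and let $G$ equip a graded object with zero transition maps. On both $\infty$-categories, define the shift $\sigma$ by $(\sigma x)_n=x_{n-1}$, where terms with index outside $I$ are zero.

The left adjoint of $G$ is given by $F(x)_n=\cof(x_{n-1}\to x_n)$. The unit is the cofiber of the natural map $\sigma x\to x$, and $FG(y)_n\simeq y_n\oplus y_{n-1}[1]$. Both twist functors are thus $\sigma[1]$. For $I=\mathbb{Z}_{\geq0}$ they are fully faithful but not essentially surjective. For $I=\mathbb{Z}_{\leq0}$ they are essentially surjective but kill the objects concentrated in degree $0$.
\end{example}

\subsection{The obstruction and the comparison functor}

\begin{proposition}\label{prop:comparison}
Assume that $T_\cD$ is fully faithful.
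\begin{enumerate}
\item If the adjunction is monadic, then $\Phi\simeq0$.
\item In general, $\Phi(y,x)$ is the fiber of $K:\hom(y,Fx)\to\hom(Ky,KFx)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that the adjunction is monadic. By \cite[4.7.3.14]{HA}, every $y\in\cC$ is the colimit of a $G$-split simplicial object $y_\bullet$ whose terms lie in the image of $F$. The functor $G$ preserves this colimit. Hence $\Phi(y,x)\simeq\lim\Phi(y_\bullet,x)$, which vanishes by Lemma \ref{lem:ff}. This proves 1.

In general, $K$ is a morphism over $\cD$, so $\alpha$ factors as
\[\hom(y,Fx)\xrightarrow{K}\hom(Ky,KFx)\longrightarrow\hom(UKy,T_\cD x)\,.\]
The second map is the map $\alpha$ of the monadic adjunction. That adjunction has the same twist functor, so this map is an equivalence by 1.
\end{proof}

Statement 1 and Corollary \ref{cor:phi} together give another proof of the theorem of Christ and Okitani.

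\section{Base change of monadic adjunctions}

In this section we make no assumption on the twist functor. The arguments belong to the general theory of pullbacks of Verdier quotients, for which see \cite[Appendix A]{CDH20}.

\begin{construction}
Let $Y=(U:\cA\to\cD)$ be monadic with left adjoint $F_Y$. Write $q:\cA\to\cS$ for the quotient functor to $\cS=Q(Y)$. For an exact functor $\varphi:\cE\to\cS$, let
\[\cC_\varphi=\cA\times_\cS\cE\,,\qquad\Gamma(Y,\varphi)=(U\circ\pr_1:\cC_\varphi\to\cD)\,.\]
Objects of $\cC_\varphi$ are triples $(m,e,\theta:qm\simeq\varphi e)$. The projection $\pr_1$ identifies the kernel of $\pr_2$ with $\ker(q)=\cP_Y$. We write $(c,0)$ for the object corresponding to $c\in\cP_Y$.
\end{construction}

\begin{lemma}\label{lem:gamma}
Write $\Gamma=\Gamma(Y,\varphi)$.
\begin{enumerate}
\item The functor $\pr_1$ is fully faithful on morphisms whose source or target lies in $\ker(\pr_2)$.
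\item $\Gamma$ lies in $\Adj$, with left adjoint $x\mapsto(F_Yx,0)$, and $\cP_\Gamma=\ker(\pr_2)$.
\item $\Gamma$ is the pullback of $Y\to\iota(\cS)\leftarrow\iota(\cE)$ in $\Adj$.
\item The projections induce equivalences $\Mon(\Gamma)\simeq Y$ and $Q(\Gamma)\simeq\cE$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w=(m,e,\theta)$ and $w'=(m',e',\theta')$ we have
\begin{equation}\label{eq:hompb}
\hom(w,w')\simeq\hom(m,m')\times_{\hom(qm,qm')}\hom(e,e')\,.
\end{equation}
If $e$ or $e'$ is zero, then the last two spectra vanish. This proves 1, and the description of the left adjoint follows. The subcategory $\ker(\pr_2)\simeq\cP_Y$ is thick and is generated as a thick subcategory by the objects $(F_Yx,0)$. This proves 2.

By construction, $\Gamma$ is the stated pullback in $\Fun(\Delta^1,\Catex)$, and by 2 both projections lie in $\Adj$. Given $X\in\Adj$ and a commutative square $X\to\Gamma$, the projections carry its mate to the mates of the two composite squares. Since $\pr_1$ and $\pr_2$ jointly detect equivalences, the square lies in $\Adj$ if and only if both composites do. This proves 3.

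The morphism $\pr_1:\Gamma\to Y$ lies over $\cD$, so $\Mon(\Gamma)\simeq Y$ by Lemma \ref{lem:reflection}. The functor $Q(\Gamma)\to\cE$ is essentially surjective because $q$ is. To see that it is fully faithful, choose a ghost sequence $w'_n=(m'_n,e'_n,\theta'_n)$ for $w'$. Then $m'_n$ is a ghost sequence for $m'$, and the maps $e'_n\to e'_{n+1}$ are equivalences. By \eqref{eq:hompb} and two applications of Lemma \ref{lem:ghost},
\[\hom_{Q(\Gamma)}(q_\Gamma w,q_\Gamma w')\simeq\Big(\colim_n\,\hom(m,m'_n)\Big)\times_{\hom(qm,qm')}\hom(e,e')\simeq\hom(e,e')\,.\qedhere\]
\end{proof}

Now let $X=(G:\cC\to\cD)$ be any object of $\Adj$. Take $Y=\Mon(X)$ and $\varphi=Q(K):Q(X)\to\cS$. The functors $K$ and $q_X$ define a morphism $J:X\to\Gamma(Y,\varphi)$ over $\cD$.

\begin{proposition}\label{prop:J}
The functor $J:\cC\to\cC_\varphi$ is fully faithful if and only if
\begin{equation}\label{eq:descent}
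K:\hom(y,Fx)\longrightarrow\hom(Ky,KFx)\quad\text{is an equivalence for all }x\in\cD,\ y\in\cC\,.
\end{equation}
In this case $J$ has dense image, and $J$ is an equivalence if and only if $X$ is saturated.
\end{proposition}

\begin{proof}
We have $JFx\simeq(KFx,0)$. So if $J$ is fully faithful, then \eqref{eq:descent} follows from Lemma \ref{lem:gamma}.1.

Conversely, assume \eqref{eq:descent}. It then holds with any object of $\cP_X$ in place of $Fx$. Let $y,z\in\cC$ and choose a ghost sequence $z_n$ for $z$. The objects $c_n=\fib(z\to z_n)$ lie in $\cP_X$. Consider the square
\[
\begin{tikzcd}
\hom(y,z)\arrow[r]\arrow[d]&\hom(Ky,Kz)\arrow[d]\\
\colim_n\hom(y,z_n)\arrow[r]&\colim_n\hom(Ky,Kz_n)\,.
\end{tikzcd}
\]
The map between its vertical fibers is the equivalence $\colim_n\hom(y,c_n)\to\colim_n\hom(Ky,Kc_n)$, so the square is a pullback. By Lemma \ref{lem:ghost}, its bottom row is the map $\hom(q_Xy,q_Xz)\to\hom(qKy,qKz)$ induced by $\varphi$. Comparing with \eqref{eq:hompb}, we see that $J$ is fully faithful. In particular, its essential image is a stable subcategory.

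Let $w=(m,e,\theta)\in\cC_\varphi$. We may assume that $e=q_Xz$, and we choose a ghost sequence $z_n$ for $z$. By Lemma \ref{lem:ghost}, the map $\theta:qm\to qKz$ is represented by a map $m\to Kz_n$ for some $n$. Together with the equivalence $q_Xz\to q_Xz_n$, this defines a morphism $w\to Jz_n$ whose second component is an equivalence. We obtain a cofiber sequence
\[(c,0)\longrightarrow w\longrightarrow Jz_n\qquad\text{with }c\in\cP_Y\,.\]
The object $(c,0)$ lies in the thick closure of the objects $JFx$, so $J$ has dense image.

If $X$ is saturated, then $(c,0)$ lies in the essential image of $J$, and hence so does $w$. Conversely, if $J$ is an equivalence, then $\cP_X\simeq\ker(\pr_2)\simeq\cP_Y$ by Lemma \ref{lem:gamma}.2.
\end{proof}

\section{Spherical adjunctions with a given monad}

\begin{theorem}\label{thm:criterion}
For an adjunction $X=(F:\cD\leftrightarrow\cC:G)$ of stable $\infty$-categories, the following are equivalent.
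\begin{enumerate}
\item $X$ is spherical.
\item $T_\cD$ is an equivalence and \eqref{eq:descent} holds.
\item $T_\cD$ is an equivalence and $J$ is fully faithful.
\end{enumerate}
In this case $J$ has dense image. It is an equivalence if and only if $X$ is saturated, which holds whenever $\cC$ is idempotent complete.
\end{theorem}

\begin{proof}
Each condition includes that $T_\cD$ is an equivalence, so we assume this. By Corollary \ref{cor:phi}, condition 1 is equivalent to $\Phi\simeq0$. By Proposition \ref{prop:comparison}, this is equivalent to \eqref{eq:descent}. The rest is Proposition \ref{prop:J}.
\end{proof}

To state the classification, let $\Glue=\Mnd\times_{\Catex}\Fun(\Delta^1,\Catex)$ be the $\infty$-category of pairs $(Y,\varphi)$, where $Y$ is monadic and $\varphi:\cE\to Q(Y)$ is an exact functor. There is a functor
\[\Theta:\Adj\longrightarrow\Glue\,,\qquad X\longmapsto\big(\Mon(X),\ Q(K):Q(X)\to Q(\Mon(X))\big)\,.\]
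Let $Y$ be the monadic adjunction of a monad $M$. An \textit{adjunction with monad $M$} is an object of the fiber of $\Mon:\Adj\to\Mnd$ over $Y$.

\begin{theorem}\label{thm:classification}
The functor $\Theta$ has the fully faithful right adjoint $\Gamma$, with unit $J$. These functors restrict to inverse equivalences between the full subcategories of
\begin{itemize}
\item saturated spherical adjunctions, and
\item pairs $(Y,\varphi)$ for which the twist functor of $Y$ is an equivalence.
\end{itemize}
In particular, if $M$ is a monad with invertible twist functor, then the $\infty$-category of saturated spherical adjunctions with monad $M$ is equivalent to $\Catex_{/\cS_M}$.
\end{theorem}

\begin{proof}
Let $X\in\Adj$ and $(Y,\varphi:\cE\to\cS)\in\Glue$. By Lemma \ref{lem:gamma}.3, Lemma \ref{lem:reflection} and the adjunction $Q\dashv\iota$, there are equivalences, natural in $X$,
\begin{align*}
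\Map(X,\Gamma(Y,\varphi))&\simeq\Map(X,Y)\times_{\Map(X,\iota(\cS))}\Map(X,\iota(\cE))\\
&\simeq\Map(\Mon(X),Y)\times_{\Map(Q(X),\cS)}\Map(Q(X),\cE)\\
&\simeq\Map(\Theta(X),(Y,\varphi))\,.
\end{align*}
Thus $\Gamma$ is right adjoint to $\Theta$, and the unit is $J$. The components of the counit are the equivalences of Lemma \ref{lem:gamma}.4. So $\Gamma$ is fully faithful, and its essential image consists of the $X$ for which $J$ is an equivalence.

The adjunctions $X$ and $\Mon(X)$ have the same twist functor. By Theorem \ref{thm:criterion}, $X$ is saturated and spherical if and only if this twist functor and $J$ are both equivalences. This gives the asserted equivalence. It commutes with the functors to $\Mnd$, and the last statement follows by passing to fibers.
\end{proof}

\begin{remark}
If only the twist functor of $X$ is an equivalence, the theorem shows that $J:X\to\Gamma\Theta(X)$ is the universal morphism from $X$ to a saturated spherical adjunction. Abell\'an and G\"odicke \cite{AG26} construct a universal morphism from any adjunction to a spherical one by a different method, namely a sequential colimit along the twist functors.
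\end{remark}

To remove the saturation hypothesis we use Thomason's theorem \cite[Theorem 2.1]{Tho97}. It states that the dense stable subcategories of a small stable $\infty$-category $\cB$ correspond bijectively to the subgroups of $K_0(\cB)$. A subcategory corresponds to the image of its $K_0$, and a subgroup $H$ to the subcategory of objects whose class lies in $H$.

\begin{corollary}\label{cor:K0}
Let $M$ be a monad on $\cD$ with invertible twist functor. Equivalence classes of spherical adjunctions with monad $M$ correspond bijectively to equivalence classes of pairs $(\varphi,H)$, where
\begin{itemize}
\item $\varphi:\cE\to\cS_M$ is an exact functor, and
\item $H\subset K_0(\cC_\varphi)$ is a subgroup which contains the classes of the objects $(F_Yx,0)$ and maps onto $K_0(\cE)$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $X$ be spherical and put $\varphi=Q(K)$. By Theorem \ref{thm:criterion}, $J$ identifies $\cC$ with a dense stable subcategory of $\cC_\varphi$. This subcategory contains the objects $(F_Yx,0)$ and maps essentially surjectively to $Q(X)$. The corresponding subgroup $H$ is therefore of the stated kind, and $(\varphi,H)$ determines $X$.

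Conversely, given $(\varphi,H)$, let $\cC_H\subset\cC_\varphi$ be the corresponding dense subcategory. The adjunction $\Gamma(Y,\varphi)$ restricts to an adjunction $X_H$ between $\cD$ and $\cC_H$. It has monad $M$ by Lemma \ref{lem:reflection}, and it is spherical by Corollary \ref{cor:phi}. A ghost sequence in $\cC_H$ is also one in $\cC_\varphi$, so $Q(X_H)\to\cE$ is fully faithful by Lemmas \ref{lem:ghost} and \ref{lem:gamma}.4. This functor has dense image and is surjective on $K_0$, hence is an equivalence by Thomason's theorem. Under this equivalence, the functor $J$ of $X_H$ is the inclusion $\cC_H\subset\cC_\varphi$. So the two constructions are mutually inverse.
\end{proof}

\begin{corollary}
Let $M$ be a monad with invertible twist functor and monadic adjunction $Y$.
\begin{enumerate}
\item For the spherical adjunction $\Gamma(Y,\varphi)$ we have $\ker(G)\simeq\ker(\varphi)$. The adjunction is monadic if and only if $\varphi$ is an equivalence.
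\item If $\cS_M\simeq0$, then every saturated spherical adjunction with monad $M$ is the product of $Y$ and an adjunction $0\leftrightarrow\cE$.
\item Any two spherical adjunctions with monad $M$ admit fully faithful morphisms over $\cD$ into a common spherical adjunction with monad $M$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $U$ is conservative, an object $(m,e,\theta)$ lies in $\ker(G)$ if and only if $m\simeq0$. The comparison functor is $\pr_1$, which is a base change of $\varphi$ and satisfies $Q(\pr_1)\simeq\varphi$. This proves 1. Statement 2 is immediate from Theorem \ref{thm:classification}.

For 3, embed the two adjunctions by $J$ into $\Gamma(Y,\varphi_1)$ and $\Gamma(Y,\varphi_2)$. Let $\varphi:\cE_1\times\cE_2\to\cS_M$ send $(e_1,e_2)$ to $\varphi_1e_1\oplus\varphi_2e_2$. The inclusions of $\cE_1$ and $\cE_2$ are fully faithful functors over $\cS_M$, and their base changes are the required embeddings into $\Gamma(Y,\varphi)$.
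\end{proof}

\begin{example}
Let $k$ be a field and $B$ a finite-dimensional $k$-algebra. For the monad $M=B\otimes_k-$ on $\Perf(k)$ we have $\LMod_M(\Perf(k))\simeq\cD^b(B\text{-mod})$. So $\cS_M=\cD^b(B\text{-mod})/\Perf(B)$ is the usual singularity category of $B$, which explains our terminology.

The algebras $k\times k$ and $k[\epsilon]=k[\epsilon]/(\epsilon^2)$, which appear in \cite[Section 4.1]{Chr23}, both have twist functor the identity. For $k\times k$ the singularity category vanishes, so every saturated spherical adjunction with this monad is a product as above. For $k[\epsilon]$, the saturated spherical adjunctions correspond to arbitrary exact functors $\cE\to\cD^b(k[\epsilon]\text{-mod})/\Perf(k[\epsilon])$. These include the adjunctions defined by $0$-spherical objects with endomorphism algebra $k[\epsilon]$ in idempotent complete $k$-linear stable $\infty$-categories.
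\end{example}

\subsection{Monadicity cannot be replaced by conservativity}\label{sec:conservative}

Under either of two additional assumptions, condition \eqref{eq:descent} needs to be checked only on the kernel of $G$. For dg-enhanced categories, the last statement of the next proposition in case (a) is dual to \cite[Corollary 3.3]{Zha26}.

\begin{proposition}\label{prop:kernel}
Let $F:\cD\leftrightarrow\cC:G$ be an adjunction whose twist functor $T_\cD$ is an equivalence. Assume that
\begin{enumerate}
\item[(a)] $G$ has a right adjoint, or
\item[(b)] $\cC$ admits sequential colimits and $G$ preserves them.
\end{enumerate}
Then the adjunction is spherical if and only if $\hom(z,Fx)\simeq0$ for all $z\in\ker(G)$ and $x\in\cD$. In particular, it is spherical if $G$ is conservative.
\end{proposition}

\begin{proof}
For $z\in\ker(G)$ we have $\Phi(z,x)\simeq\hom(z,Fx)$. By Corollary \ref{cor:phi}, it remains to show that $\Phi(-,x)$ vanishes if it vanishes on $\ker(G)$. It vanishes on the thick closure of the image of $F$ by Lemma \ref{lem:ff}.

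In case (a), let $H$ be the right adjoint. By the Yoneda lemma, $\alpha$ is induced by a map $Fx\to HT_\cD x$. Its fiber $v$ represents $\Phi(-,x)$. For all $x'\in\cD$ we have $\hom(x',Gv)\simeq\Phi(Fx',x)\simeq0$, so $v\in\ker(G)$. Then $\hom(v,v)\simeq\Phi(v,x)\simeq0$, and $v\simeq0$.

In case (b), let $y_n$ be a ghost sequence for $y\in\cC$, with colimit $y_\infty$. Then $Gy_\infty$ is the colimit of a sequence of zero maps, so $y_\infty\in\ker(G)$. The maps $\Phi(y_{n+1},x)\to\Phi(y_n,x)$ are equivalences. Hence $\Phi(y,x)\simeq\lim_n\Phi(y_n,x)\simeq\Phi(y_\infty,x)\simeq0$.
\end{proof}

Without (a) or (b) the proposition fails, even if $F$ has both adjoints.

\begin{example}\label{ex:counter}
Let $k$ be a field and consider the four-dimensional algebra
\[A=\begin{pmatrix}k[\epsilon]&k\\0&k\end{pmatrix},\]
where $\epsilon$ acts by zero on the upper right entry. Its two columns are the indecomposable projective left modules $P_1,P_2$. They have simple tops $S_1,S_2$, and both have radical $S_1$. We have
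\[\on{End}(P_1)\cong k[\epsilon]\,,\qquad\on{Hom}(P_1,P_2)\cong k\,,\qquad\on{Hom}(P_2,P_1)=0\,.\]
Consider the adjunction
\[F=P_1\otimes_k-:\Perf(k)\longleftrightarrow\Perf(A):\on{RHom}_A(P_1,-)=G\,.\]
The functor $F$ also has the left adjoint $\on{RHom}_A(-,P_1)^\vee$. The monad is $k[\epsilon]\otimes_k-$, so the twist functor is the identity.

The functor $G$ is conservative. Indeed, if $GN\simeq0$, then the cohomology modules of $N$ do not have $S_1$ as a composition factor. The minimal projective resolution of $S_2$ is
\[\cdots\to P_1\to P_1\to P_2\to S_2\,.\]
It shows that $\on{Ext}^n(S_2,S_2)=0$ for $n>0$, so $N$ is a direct sum of shifts of $S_2$. It also shows that $S_2$ is not perfect. Since $N$ is perfect, $N\simeq0$.

On the other hand, $\Phi(P_2,k)$ is the fiber of the map from $\hom(P_2,P_1)\simeq0$ to $\hom(GP_2,k)\simeq k$, and so is nonzero. By Corollary \ref{cor:phi}, the adjunction is not spherical.
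\end{example}

\end{document}
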